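\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SD}{\mathcal{SD}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\Pat}{\mathrm{Pat}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title[The connectivity of the harmonic compactification]{The connectivity of the harmonic compactification of moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

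\begin{document}

\begin{abstract}
We prove that B\"odigheimer's harmonic compactification of the moduli space of genus $g$ cobordisms with one incoming and $m$ outgoing boundary components, or equivalently the space of Sullivan diagrams, is $(2g+m-3)$-connected. For $m=1$ we show that this is optimal in every positive genus. The proof resolves degenerate surfaces by smooth ones using Orlik--Solomon algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the homotopy type of the harmonic compactification of the moduli space of cobordisms. We first recall this space, then state our main result, Theorem \ref{thm_main}, and relate it to earlier work. We end with two applications.

\subsection{The harmonic compactification}
Let $\cM_g(n,m)$ be the moduli space of connected genus $g$ cobordisms with $n\geq1$ incoming and $m\geq 1$ outgoing boundary components, all ordered and parametrized. B\"odigheimer \cite{Bod} modeled it by radial slit configurations. Allowing these to degenerate gives the \emph{harmonic compactification}. Egas Santander and Kupers \cite[Proposition 5.1]{EK} proved that it is homotopy equivalent to the space $\SD_g(n,m)$ of \emph{Sullivan diagrams}, in which the $n$ incoming boundary components are the admissible cycles.

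Sullivan diagrams act on the Hochschild complex of a symmetric Frobenius algebra \cite{TZ,WW}, and Wahl \cite{Wahl} showed that up to homotopy they give all formal operations on it. Thus the homology of the harmonic compactification tells us which operations exist, and which homology classes of moduli space can act non-trivially.

\subsection{The main result}
We show that in positive degrees this homology only starts around degree $2g$.

\begin{theorem}\label{thm_main}
Let $g\geq 0$ and $n,m\geq 1$.
\begin{enumerate}[(i)]
\item The space $\SD_g(1,m)$ is $(2g+m-3)$-connected.
\item For $g\geq1$, the group $H_{2g-1}(\SD_g(1,1);\Z)$ has an element of infinite order. Hence $\SD_g(1,1)$ is $(2g-2)$-connected but not $(2g-1)$-connected.
\item We have $\widetilde H_j(\SD_g(n,1);\Z)=0$ for $j\leq 2g-2$.
\end{enumerate}
\end{theorem}

The number $2g-2$ is the dimension of the spheres in the curve complex of a closed surface \cite{Harer86}, and about three times the stable range for the homology of moduli space. We do not know whether (i) is optimal when $g\geq1$ and $m\geq2$, and we prove nothing when both $n$ and $m$ exceed one.

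\begin{remark}
The closest earlier work is that of Boes and Egas Santander \cite{BE}, who interchange the words ``incoming'' and ``outgoing.'' They proved that $\SD_g(1,m)$ is $(m-2)$-connected for $m\geq2$, and that the genus stabilization map is $(g+m-2)$-connected for $m>2$. They asked for the stable homology with respect to the genus; see also the thesis \cite{Boes}. To our knowledge all previous ranges have slope at most one in $g$. Non-trivial classes were constructed in \cite{Wahl,BE}.
\end{remark}

\begin{remark}
Sullivan diagrams form the orbit space of an arc complex under the mapping class group. The connectivity of arc complexes \cite{Harer85} does not pass to orbit spaces, since the stabilizers have a lot of homology. We do use Harer's device of filtering by separating arcs. Our main intermediate result, Theorem \ref{thm_good}, is an analogue for orbit spaces of his theorem on non-separating arcs.
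\end{remark}

\begin{remark}
Several algebraic ingredients have known relatives. Lemma \ref{lem_koszul} is a variant of the Koszul property of the commutative operad \cite{Fresse}. The complexes of Section \ref{subsec_conn} are Pirashvili's higher Hochschild complexes \cite{Pir}. Those of Proposition \ref{prop_O} are versions with coefficients of complexes studied by Turchin \cite{Tur}. The differential of the complex $Q_e$ below is of the cobracket type in \cite{MW}, and Theorem \ref{thm_good} is similar in spirit to the Koszul property of the Frobenius properad \cite{CMW}. We do not use the results of \cite{Tur,MW,CMW}.
\end{remark}

\subsection{Applications}

\subsubsection{Operations on Hochschild homology}
Wahl and Westerland \cite{WW} showed that the action of moduli space on the Hochschild homology of a strict symmetric Frobenius algebra factors through Sullivan diagrams, and that stable classes act trivially. Theorem \ref{thm_main} gives vanishing far outside the stable range.

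\begin{corollary}
Suppose that $n=1$ or $m=1$, and that $0<j<2g+m-2$. Then $H_j(\cM_g(n,m);\Z)$ maps to zero in the homology of the harmonic compactification. Hence it acts trivially on the Hochschild homology of every strict symmetric Frobenius algebra.
\end{corollary}

\subsubsection{Stable homotopy type}
Part (i) shows that the colimit of the spaces $\SD_g(1,m)$ along the stabilization maps is weakly contractible. When $m=1$ the circle acts freely, by rotating the parametrization of the outgoing boundary, and we obtain an optimal range for the unparametrized compactification.

\begin{corollary}
For $g\geq 1$, the classifying map $\SD_g(1,1)/S^1\to\mathbb{C}P^\infty$ is $(2g-1)$-connected but not $2g$-connected.
\end{corollary}

\subsection{Outline of paper}
In Section \ref{sec_arcs} we describe Sullivan diagrams by arc systems, for a larger class of surfaces which is closed under cutting. Section \ref{sec_tubes} contains the algebra of degenerate handles. In Section \ref{sec_good} we apply it to surfaces on whose boundary an incoming part meets an outgoing part. In Section \ref{sec_sd} we reduce Theorem \ref{thm_main} to that case by regluing the boundary. All homology has integer coefficients.

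\section{Arc systems and patterns}\label{sec_arcs}

\subsection{The definition}

\begin{definition}
A \emph{frame} $P$ is a closed oriented $1$-manifold with finitely many disjoint closed intervals, each colored black or white, and at least one on each circle. The components of the complement of the intervals are the \emph{gaps}. A gap is \emph{mixed} if it lies between intervals of different colors.

A frame is \emph{good} if it has a circle on which both colors occur, and every circle on which they do not both occur carries a single white interval.
\end{definition}

\begin{definition}
Let $F$ be a compact connected oriented surface whose boundary is a frame. An \emph{arc system} is a finite, possibly empty, set of disjoint embedded arcs, each running from a black to a white interval. We consider it up to orientation-preserving diffeomorphisms of $F$ which preserve each interval.
\begin{itemize}
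\item The chain complex $C(F)$ is generated by the arc systems, graded by the number of arcs. The arcs are treated as odd variables, and the differential is the alternating sum of the deletions of one arc.
\item The subcomplex $C_0(F)$ is spanned by the systems with connected complement.
\end{itemize}
\end{definition}

Two arcs are \emph{parallel} if they bound a disc together with two pieces of intervals. An arc is \emph{trivial} at a mixed gap if it cuts off a disc containing that gap and no other. Both are allowed in $C(F)$. The possible positive numbers of parallel copies of an arc form the complex
\begin{equation}\label{eq_mult}
\Z\xleftarrow{\;0\;}\Z\xleftarrow{\;1\;}\Z\xleftarrow{\;0\;}\Z\xleftarrow{\;1\;}\cdots,
\end{equation}
whose homology is a single $\Z$, corresponding to one copy.

To a cobordism we assign the frame with one interval on each circle, black if incoming and white if outgoing. Its gaps play the role of the marked points. Replacing each edge of an admissible cycle by a transverse arc identifies the cells of $\SD_g(n,m)$ with the systems of pairwise non-parallel arcs meeting every incoming circle. A system of $p$ arcs gives a cell of dimension $p-n$, whose faces are given by deleting arcs. This is Kaufmann's description \cite{Kau}, see \cite[Remark 2.12]{WW}.

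We write $P_m$ for the frame with one black and $m$ white circles, and $S$ for the surface of genus $g$ bounding it. Filtering by the number of parallel classes and using \eqref{eq_mult}, we get
\begin{equation}\label{eq_sd}
\widetilde H_j(\SD_g(1,m))\cong H_{j+1}(C(S)).
\end{equation}
Note that $-\chi(S)=2g+m-1$, and that $P_m$ is \emph{not} good.

\subsection{Patterns}
A \emph{pattern} $\sigma$ on $P$ is a finite matching of points in black intervals with points in white intervals, up to isotopy. We call the matched pairs arcs, and write $|\sigma|$ for their number. Attach a band to $P\times[0,1]$ along $P\times\{1\}$ for each arc, so as to obtain an oriented surface. Its boundary circles other than those of $P\times\{0\}$ are the \emph{faces} of $\sigma$, and $b(\sigma)$ is their number. The faces again form a frame, whose gaps are the old gaps and the sides of the arcs.

There are two ways in which deleting an arc can affect the faces:
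\begin{description}
\item[Merges] If its two sides lie on different faces, then $b$ decreases by one.
\item[Splits] If its two sides lie on the same face, then $b$ increases by one.
\end{description}
Hence the complex $\Pat(P)$ of all patterns is filtered by the subcomplexes $\Pat_{\leq e}(P)$ on which $|\sigma|+b(\sigma)\leq e$. We always take $e$ to have the parity of the number of circles of $P$. In the quotient
\[Q_e(P):=\Pat_{\leq e}(P)/\Pat_{\leq e-2}(P)\]
the differential is the sum of the splits.

By the classification of surfaces, an arc system is determined by its pattern, the partition of the faces according to the components of the complement, and the genera of these components. If the complement is connected of genus $g'$, then $\chi(F)+|\sigma|=2-2g'-b(\sigma)$. Therefore
\begin{equation}\label{eq_pat}
C_0(F)=\Pat_{\leq 2-\chi(F)}(\partial F).
\end{equation}
This complex vanishes above degree $1-\chi(F)$. We call $F$ \emph{spherical} if $C_0(F)$ has no homology below that degree.

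\subsection{Filtering by components}
Filter $C(F)$ by the number $c$ of components of the complement. Let $\beta$ be the set of arcs of a system which have different components on their two sides. It cuts $F$ into surfaces $F_1,\ldots,F_c$, and the other arcs form a system with connected complement in each $F_i$. So the graded pieces are direct sums of the complexes $\bigotimes_i C_0(F_i)$, shifted by $|\beta|$. Since $\sum_i\chi(F_i)=\chi(F)+|\beta|$, we obtain:

\begin{lemma}\label{lem_comp}
If all $F_i$ are spherical, the summand for $\beta$ has homology only in degree $c-\chi(F)$.
\end{lemma}

If $c\geq2$ and $\partial F$ is either good or equal to $P_m$, then each $\partial F_i$ is good.

\section{Tubes and Orlik--Solomon algebras}\label{sec_tubes}

\subsection{Connective functors}\label{subsec_conn}
By a \emph{functor} we mean a functor $\Phi$ from finite pointed sets to abelian groups. Let $K$ be a finite connected pointed graph with oriented edges. For a tuple $p=(p_e)$ of non-negative integers, let $K[p]$ be the vertex set of $K$ after placing $p_e$ points inside each edge $e$. Merging one of these points with a neighbor defines face maps, which make
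\[\Phi\ev{K}:=\bigoplus_p\Phi(K[p])\]
into a chain complex graded by $\sum_e p_e$. By the Eilenberg--Zilber theorem, it has the same homology as $\Phi$ applied levelwise to the simplicial set $K$. This homology depends only on the pointed homotopy type of $K$ \cite[Proposition 4.9]{BF}.

If $e$ is a loop, the two face maps from $p_e=1$ to $p_e=0$ cancel. So $\Phi\ev K$ is the direct sum of a complex in which $e$ is \emph{empty} ($p_e=0$) and one in which it is \emph{occupied} ($p_e\geq1$).

\begin{definition}
A functor $\Phi$ is \emph{$c$-connective} if $H_i(\Phi\ev K)=0$ for all $K$ and all $i<c$.
\end{definition}

For example, let $\widetilde\Z$ be the reduced free abelian group functor. By the K\"unneth theorem $\widetilde\Z^{\otimes r}$ is $r$-connective.

\subsection{The Koszul complex}
Let $V$ be a finite pointed set and $V^\circ=V\setminus\{*\}$. A \emph{system of $\delta$ tubes} on $V$ is a graph with vertex set $V^\circ$ and $\delta$ edges, possibly with loops and multiple edges. We identify two such graphs if they have the same components and the same number of edges in each. Equivalently, it is a partition of $V^\circ$ with a genus $g_B\geq0$ for each block $B$, such that $\sum_B(|B|-1+g_B)=\delta$. Let $V/\pi$ be the pointed set of components of a system $\pi$, and define
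\[(T_\delta\Phi)(V):=\bigoplus_{\pi}\Phi(V/\pi).\]
A pointed map acts by pushing forward, the result being zero if an end of a tube goes to the basepoint.

Let $\cO(V)$ be the exterior algebra on generators $\omega_{uv}=\omega_{vu}$ for $u,v\in V^\circ$, where $u=v$ is allowed, modulo the relations
\[\omega_{uv}\omega_{vw}+\omega_{vw}\omega_{wu}+\omega_{wu}\omega_{uv}=0\qquad\text{for distinct $u,v,w$.}\]
It is the tensor product of the Orlik--Solomon algebra of the complete graph with the exterior algebra on the loops $\omega_{uu}$. We think of monomials as graphs and use the following facts from \cite[Chapter 3]{OT}.
\begin{enumerate}[(a)]
\item If $e_1,\ldots,e_l$ is a cycle with $l\geq2$, then $\omega_{e_1}\cdots\omega_{e_l}=0$ and $\sum_i(-1)^i\omega_{e_1}\cdots\widehat{\omega_{e_i}}\cdots\omega_{e_l}=0$.
\item For a simple graph $G$, the group $A(G)$ spanned by its spanning trees is free abelian. For each edge $e$ there is an exact sequence
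\[0\to A(G-e)\to A(G)\xrightarrow{\Res_e}A(G/e)\to0.\]
Here $\Res_e$ contracts $e$ in trees containing it and kills the others, and multiple edges of $G/e$ are identified.
\item If $G$ is complete and $z$ is one of at least two vertices, then $A(G)=\bigoplus_{u\neq z}A(G-z)\,\omega_{uz}$.
\end{enumerate}

The degree $j$ part of $\cO(V)$ is a direct sum of groups $\cO_j(V)_\rho$, indexed by the partition $\rho$ into connected components. We define
\[(\cO_j\Phi)(V):=\bigoplus_\rho\cO_j(V)_\rho\otimes\Phi(V/\rho).\]
The relations are preserved under pushing forward, so this is a functor. Again the result is zero if an end of an edge goes to the basepoint.

There is a natural differential $T_{\delta-j}\cO_j\Phi\to T_{\delta-j+1}\cO_{j-1}\Phi$. It is the alternating sum, over the edges of a monomial, of turning that edge into a tube and pushing the other edges forward. It respects the relations, because contracting $uv$ makes $\omega_{uw}$ and $\omega_{vw}$ equal.

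\begin{lemma}\label{lem_koszul}
For $\delta\geq1$ the following sequence is exact:
\[0\to \cO_\delta\Phi\to T_1\cO_{\delta-1}\Phi\to\cdots\to T_{\delta-1}\cO_1\Phi\to T_\delta\Phi\to0.\]
\end{lemma}

\begin{proof}
The differential preserves the partition of $V^\circ$ generated by the tubes and edges together. So the coefficient $\Phi$ plays no role, and we may assume that this partition has a single block $U$.

Filter by the number of blocks of the system of tubes $\pi$. In the associated graded, each block contributes the complex $\Z[t]\otimes\Lambda(\omega)$ with $d\omega=t$, where $t$ records its genus and $\omega$ is its loop. This has homology $\Z$, which settles the case $|U|=1$.

For $|U|\geq2$ we are left with the sum, over the partitions $\pi$ of $U$, of the groups $A$ of the complete graphs on $U/\pi$. Fix $z\in U$, and filter by the number of blocks of the partition induced on $U\setminus\{z\}$. By (c), the graded differential is an isomorphism from the terms in which $\{z\}$ is a block onto the other terms.
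\end{proof}

\subsection{The connectivity of $\cO_j\Phi$}
Let $U$ be a linearly ordered set and $E$ a set of pairs of consecutive elements. Let $G$ be a simple graph on $U$ containing $E$ and all pairs of non-consecutive elements. Consider a complex
\[M(G,E)=\bigoplus_{\mu}A(G/\mu),\]
where $\mu$ runs over the subsets of $E$ consisting of disjoint pairs. Its differential has components $\pm\Res_e$ from $\mu$ to $\mu\cup\{e\}$.

\begin{lemma}\label{lem_matching}
The inclusion of $A(G-E)$ in the term $\mu=\varnothing$ of $M(G,E)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $e=\{u,u+1\}$ be the first element of $E$. The terms with $e\in\mu$ form a subcomplex with quotient $M(G,E-e)$. By (b), $\Res_e$ maps this quotient onto the subcomplex. We claim that its kernel is $M(G-e,E-e)$, and then the lemma follows by induction.

If $\mu$ is disjoint from $e$, the kernel on $A(G/\mu)$ is $A((G-e)/\mu)$ by (b). Otherwise $\mu$ contains $\{u+1,u+2\}$ and the kernel is all of $A(G/\mu)$. In that case $G/\mu=(G-e)/\mu$, because $\{u,u+2\}$ is an edge of $G$.
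\end{proof}

Suppose that $K$ is a wedge of circles, and that $\tau$ is a tree whose vertices are $j+1$ distinct points inside the edges of $K$. Let $K_\tau$ be obtained by subdividing $K$ at these points and identifying them all. The segment between two neighboring points becomes a loop of $K_\tau$. Let $C_\tau\subset\Phi\ev{K_\tau}$ be the summand in which this loop is occupied whenever the two points are joined by an edge of $\tau$. By (a), $\omega_\tau\otimes C_\tau$ is a subcomplex of $(\cO_j\Phi)\ev K$, where $\omega_\tau$ is the monomial of $\tau$.

\begin{proposition}\label{prop_O}
Let $\Phi$ be $c$-connective and $j\geq1$. Then $\cO_j\Phi$ is $(c+j+1)$-connective. If $K$ is a wedge of circles, $H_{c+j+1}((\cO_j\Phi)\ev K)$ is generated by cycles in the subcomplexes $\omega_\tau\otimes C_\tau$.
\end{proposition}

\begin{proof}
By homotopy invariance we may assume that $K$ is a wedge of circles. A generator consists of points on $K$, a monomial on them, and a coefficient. Call a point \emph{active} if it occurs in the monomial. The active points fall into $t\geq1$ connected components, and we filter by $t$. The graded differential has two kinds of terms:
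\begin{enumerate}[(1)]
\item merging an inactive point with a neighbor,
\item merging two neighboring active points of the same component.
\end{enumerate}
By (a), a term of the second kind vanishes if either point carries a loop. Otherwise it is given by $\Res$, followed by multiplication with the loop at the new point.

Replace each point carrying a loop by two neighboring points with nothing between them. This yields $j+t$ points divided into $t$ classes. Let $K'$ be obtained by subdividing $K$ at these points and identifying each class. Let $E$ be the set of pairs of neighboring points of the same class with no inactive point between them. The terms (2) preserve these data. So do the terms (1), because neighboring points of the same class bound a loop of $K'$.

Hence the associated graded is a direct sum of complexes $M\otimes C$. Here $C$ is a direct summand of $\Phi\ev{K'}$, and $M$ is a tensor product over the classes of complexes as in Lemma \ref{lem_matching}, for complete graphs. The set $\mu$ records the loops, and lies in degree $j+t-|\mu|$. By the lemma, $M$ has free homology concentrated in degree $j+t$, spanned by forests with no edge in $E$. Thus $M\otimes C$ has no homology below degree $c+j+t$. Only the bottom step $t=1$ contributes in degree $c+j+1$, and it does so by cycles of the stated form.
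\end{proof}

\section{Surfaces with a good frame}\label{sec_good}

In this section $P$ is a good frame with $k$ mixed gaps. Our goal is:

\begin{theorem}\label{thm_good}
Every surface whose boundary is a good frame is spherical.
\end{theorem}

\subsection{Closed patterns}
A \emph{cap} is a face whose only gaps are one mixed gap of $P$ and one side of an arc. A \emph{bigon} is a face whose only gaps are two sides of arcs. A pattern is \emph{closed} if each mixed gap lies on a cap and each circle of $P$ carries an endpoint. In that case let $V_\sigma$ be the set of faces, with all caps identified to form the basepoint.

\begin{definition}
For an integer $\chi$ and a functor $\Phi$, we set
\[D_\chi(\Phi):=\bigoplus_\sigma (T_\delta\Phi)(V_\sigma),\qquad \delta=\tfrac12\bigl(b(\sigma)-|\sigma|-\chi\bigr).\]
The sum is over closed patterns for which $\delta$ is a non-negative integer, and $\sigma$ lies in degree $|\sigma|-k$. The differential is the alternating sum over the arcs $\alpha$ of the following maps.
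\begin{itemize}
\item If $\sigma-\alpha$ is not closed, the map is zero.
\item For a merge, we push forward along $V_\sigma\to V_{\sigma-\alpha}$.
\item For a split, we add a tube between the two new faces. Tubes that ended on the old face may be attached to either of them.
\end{itemize}
We write $\Fill_\chi(\Phi)$ for the quotient by the terms with $\delta\geq1$.
\end{definition}

Gluing discs to the faces and then attaching the tubes gives a possibly disconnected surface of Euler characteristic $\chi$. It carries an arc system containing all trivial arcs, and the differential above is deletion of arcs in this surface. Without tubes the Euler characteristic is $b(\sigma)-|\sigma|$, so $D_\chi(\Phi)=0$ for large $\chi$.

We call $(P,\chi)$ \emph{exceptional} if $P$ consists of $q$ circles, each with exactly one black and one white interval, and $\chi=q$. Then the surface is a union of $q$ discs and the patterns are \emph{nested}: each arc has both ends on one circle, and no two arcs cross. Writing $K_0$ for a wedge of $q$ circles, we have in this case
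\begin{equation}\label{eq_exc}
D_q(\Phi)_i=\Fill_q(\Phi)_i=\Phi\ev{K_0}_{i+q}.
\end{equation}

\begin{lemma}\label{lem_fill}
If $\Phi$ is $c$-connective and $(P,\chi)$ is not exceptional, then $H_i(\Fill_\chi(\Phi))=0$ for $i\leq c-\chi$.
\end{lemma}

\begin{proof}
Collapsing all bigons of $\sigma$ gives a pattern $\bar\sigma$, and we filter by $|\bar\sigma|$. Let $K$ be the dual graph of $\bar\sigma$, with vertex set $V_{\bar\sigma}$ and an edge for each arc. Every circle of $P$ carries an endpoint and every black interval lies on a circle with a mixed gap. So each component of the surface contains a cap, and $K$ is connected.

Inserting bigons amounts to placing points on the edges of $K$. Hence the graded piece for $\bar\sigma$ is $\Phi\ev K$, shifted by $|\bar\sigma|-k=v-\chi$, where $v$ is the number of faces of $\bar\sigma$ other than caps. If $v=0$, each arc of $\bar\sigma$ has caps on both sides, and $(P,\chi)$ is exceptional. So $v\geq1$.
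\end{proof}

\subsection{Resolving by smooth surfaces}
The differential of Lemma \ref{lem_koszul} commutes with merges and splits. Applying that lemma to each pattern gives a finite exact sequence of complexes
\[\cdots\to D_{\chi+4}(\cO_2\Phi)\to D_{\chi+2}(\cO_1\Phi)\to D_\chi(\Phi)\to\Fill_\chi(\Phi)\to0.\]
Let $\cK$ be the total complex whose $j$th column is $D_{\chi+2j}(\cO_j\Phi)$, shifted up by $j$, for $j\geq0$. It is quasi-isomorphic to $\Fill_\chi(\Phi)$. As sign convention, we treat arcs and $\omega$'s as odd variables and take the differential $\sum\partial/\partial\alpha-\sum\partial/\partial\omega$.

We will need an explicit map in the other direction. For a set $I$ of arcs of $\sigma$, let $G_I$ be the graph whose vertices are the faces of $\sigma-I$, with an edge $\omega_\alpha$ for each $\alpha\in I$ joining the faces on which its endpoints lie. We call $I$ \emph{splitting} if $b(\sigma-I)=b(\sigma)+|I|$. Equivalently, $G_I$ is a forest, and then its components are the faces of $\sigma$. Subsets of splitting sets are splitting. In particular, a splitting set contains no arc bordering a cap or a bigon.

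For $\sigma=\alpha_1\cdots\alpha_l$ and $y\in\Phi(V_\sigma)$, expand the product $\prod_i(\alpha_i+\omega_{\alpha_i})$. Keep the terms $\pm(\sigma-I)\,\omega_I$ for which $I$ is splitting, with no tubes and with coefficient $y$. Call their sum $\varphi(\sigma\otimes y)\in\cK$.

\begin{lemma}\label{lem_phi}
If every circle of $P$ has both colors, then $\varphi\colon\Fill_\chi(\Phi)\to\cK$ is a chain map.
\end{lemma}

\begin{proof}
If $I\cup\{\beta\}$ is splitting, then deleting $\beta$ from $\sigma-I$ cancels against turning $\omega_\beta$ into a tube. All remaining terms of $d\varphi$ and of $\varphi d$ have no tubes, and lie on patterns $\sigma-J$ with $b(\sigma-J)=b(\sigma)+|J|-2$. Fix such a $J$. The terms are of the form $\pm\omega_{J-\beta}$, with the sign of $\partial\omega_J/\partial\omega_\beta$ and with coefficient the pushforward of $y$. On either side, a term is zero if $\sigma-J$ is not closed or if its monomial touches a cap.

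Suppose that $G_J$ has $s$ components and first Betti number $r$. Adding back the arcs of a spanning forest leaves $s$ faces, and $r$ further arcs are chords of these. Counting faces gives $b(\sigma)=s-r+2$, and we also have $s\leq b(\sigma)\leq s+r$. So either $r=1$, or $r=2$ and the two chords cross.

The terms of $d\varphi$ correspond to the loops $\beta$ of $G_J$. Those of $\varphi d$ correspond to the $\beta$ for which $G_J-\beta$ is a forest. There are three cases.
\begin{itemize}
\item If $r=1$ and the cycle is a loop, both sides have the same single term.
\item If $r=1$ and the cycle is longer, $d\varphi$ has no terms and those of $\varphi d$ sum to zero by (a).
\item If $r=2$, then $\varphi d$ has no terms. If $G_J$ has just one loop, the term of $d\varphi$ contains a longer cycle and vanishes by (a). If it has two loops, they lie at the same vertex because they cross, and the two terms cancel.\qedhere
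\end{itemize}
\end{proof}

\begin{proposition}\label{prop_D}
If $\Phi$ is $c$-connective and $(P,\chi)$ is not exceptional, then $H_i(D_\chi(\Phi))=0$ for $i\leq c-\chi$.
\end{proposition}

\begin{proof}
We use downward induction on $\chi$, for all $\Phi$ at once. By Lemma \ref{lem_fill} we have $H_i(\cK)=0$ for $i\leq c-\chi$. Let $j\geq1$. By Proposition \ref{prop_O} and induction, a non-exceptional $j$th column has no homology in degrees up to
\[(c+j+1)-(\chi+2j)+j=c-\chi+1.\]
If no column is exceptional, the long exact sequence of the pair $(\cK,D_\chi(\Phi))$ finishes the proof.

Otherwise the last column $L$ is exceptional, with $\chi+2j=q$. By \eqref{eq_exc} it is a shift of $(\cO_j\Phi)\ev{K_0}$, and it has no homology below degree $c-\chi+1$. In that degree the homology of $\cK/D_\chi(\Phi)$ injects into that of $L$. So it suffices to prove that
\[H_{c-\chi+1}(\cK)\to H_{c-\chi+1}(L)\]
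is surjective. By Proposition \ref{prop_O}, we need to lift the cycles in each $\omega_\tau\otimes C_\tau$.

\medskip\noindent\emph{Step 1: a smooth surface for each tree.}
Order the $j+1$ vertices of $\tau$ along the edges of $K_0$, one edge after another. Let $\nu$ be the nested closed pattern whose bigons are these vertices. Each bigon has a black and a white corner. For each edge $u<u'$ of $\tau$, add a \emph{tree arc} from the black corner of $u'$ to the white corner of $u$. Order the endpoints within each corner so that tree arcs on the same circle which share a corner cross. This is achieved by sorting them according to their other endpoints.

The resulting pattern $\sigma_\tau$ has a single face other than the caps, and $b(\sigma_\tau)-|\sigma_\tau|=q-2j=\chi$. Its dual graph is $K_\tau$ with an extra loop for each tree arc. Deleting an arc of $\sigma_\tau$ is either a split or destroys a cap. Hence inserting parallel copies of the arcs of $\nu$ identifies $C_\tau$ with a subcomplex of $\Fill_\chi(\Phi)$.

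\medskip\noindent\emph{Step 2: its nested subpatterns.}
The component of $\varphi$ in $L$ is a sum over the splitting sets $I$ with $j$ elements. The complement of such a set in $\sigma_\tau$ is nested, and has as many arcs as $\nu$.

Fix a circle of $P$. Number the bigons of $\nu$ on it by $0,\ldots,a$, and its arcs by $0,\ldots,a+1$, so that bigon $i$ lies between arcs $i$ and $i+1$. Consider a nested subpattern which keeps the arcs $t<t'$ of $\nu$ and none in between. Suppose it has $s$ tree arcs between these, coming from edges $u_i<u_i'$ of $\tau$. Since they do not cross, both sequences $u_i$ and $u_i'$ are strictly increasing, and they lie in $\{t,\ldots,t'-1\}$. Thus $s\leq t'-t-1$, which is the number of omitted arcs of $\nu$. Equality forces $u_i=t+i-1$ and $u_i'=t+i$ for all $i$.

It follows that $I$ can contain an arc of $\nu$ only if $\tau$ has an edge joining the two bigons on either side of that arc. But in $C_\tau$ the corresponding loop is occupied, so that arc has a parallel copy and lies in no splitting set. Hence $I$ is the set of tree arcs, and $\omega_I=\pm\omega_\tau$.

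\medskip
We conclude that the composite of $\varphi$ with the projection to $L$ maps $C_\tau$ isomorphically onto $\omega_\tau\otimes C_\tau$. By Lemma \ref{lem_phi} it is a chain map, so every cycle lifts.
\end{proof}

\subsection{Proof of Theorem \ref{thm_good}}
We use induction on the rank of $H_1(F)$, and then on the number of gaps. A disc is spherical, as $C_0$ is then $\Z$ in degree zero. Suppose next that $F$ is planar, and that its frame has one circle with one black and one white interval, and $r$ white circles. Then $C_0(F)$ is the complex of injective words on $r$ letters. This has homology only in degree $r=1-\chi(F)$ by \cite{Farmer}. We exclude these two cases from now on.

Let $C'$ be the quotient of $C(F)$ by the systems which lack a trivial arc at some mixed gap, shifted down by $k$. Filter it by the number of white circles without endpoints. Suppose these form the set $W$. An arc system then consists of a closed pattern on $P\setminus W$, a system of tubes on its faces, and the choice of a component other than a cap for each circle in $W$. So the graded piece is the direct summand of
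\[D_{\chi(F)+|W|}(\widetilde\Z^{\otimes |W|}),\]
for the frame $P\setminus W$, on which the glued surface is connected. If this pair is exceptional, the summand is zero unless $q=1$, and that case was excluded. By Proposition \ref{prop_D} we get $H_i(C')=0$ for $i\leq-\chi(F)$.

By \eqref{eq_mult}, $C'$ has the same homology as the subcomplex $X\subset C(F)$ of systems with no trivial arcs. Filter $X$ by components. The first step is $C_0(F)$, and the others involve surfaces $F_1,\ldots,F_c$ with $c\geq2$ and good frames. The rank of $H_1(F_i)$ is at most that of $H_1(F)$. If equality holds, $F_i$ is obtained by cutting off discs along non-trivial arcs. Each such disc contains at least two gaps, so $F_i$ has fewer gaps than $F$.

Thus all $F_i$ are spherical by induction. By Lemma \ref{lem_comp}, $X/C_0(F)$ has no homology below degree $2-\chi(F)$. Hence $H_i(C_0(F))\cong H_i(X)=0$ for $i\leq-\chi(F)$.\qed

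\medskip
By \eqref{eq_pat}, the theorem says that $\Pat_{\leq e}(P)$ has homology only in degree $e-1$. The long exact sequence of a pair then gives:

\begin{corollary}\label{cor_Q}
For a good frame $P$, the homology of $Q_e(P)$ lies in degrees $e-1$ and $e-2$, that is, in the degrees where the patterns have at most two faces.
\end{corollary}

\section{Sullivan diagrams}\label{sec_sd}

\subsection{Regluing the boundary}
Let $P'$ be the frame with the same intervals as $P_m$, in which the black interval and the first white interval lie on a single circle. It has two mixed gaps $\gamma$ and $\gamma'$, and it is good. The patterns on $P_m$ and $P'$ are the same, but their faces differ by a surgery at the two gaps of $P_m$ that were replaced. Write $b$ and $b'$ for the numbers of faces with respect to $P_m$ and $P'$. There are two types of pattern:
\begin{description}
\item[Type A] The two replaced gaps lie on different faces. Then $\gamma$ and $\gamma'$ lie on the same face, and $b'=b-1$.
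\item[Type B] The two replaced gaps lie on the same face. Then $\gamma$ and $\gamma'$ lie on different faces, and $b'=b+1$.
\end{description}
A deletion preserving the type is a split for $P_m$ if and only if it is one for $P'$. Let $A_e$ and $B_e$ be spanned by the patterns of each type with $|\sigma|+b(\sigma)=e$, with the splits preserving the type as differential. A split cannot join two faces, so we get exact sequences in opposite directions:
\begin{equation}\label{eq_two}
0\to A_e\to Q_e(P_m)\to B_e\to0,\qquad 0\to B_{e-2}\to Q_{e-1}(P')\to A_e\to0.
\end{equation}

\begin{lemma}\label{lem_B}
We have $H_i(B_e)=0$ for $i<e-2$.
\end{lemma}

\begin{proof}
We work with $P'$, and filter by the number of sides of arcs on the face $f$ containing $\gamma'$. Let $\beta$ be the set of arcs with a side on $f$. Deleting an arc of $\beta$ either is not a split or lowers the filtration. The other arcs form an arbitrary pattern on the frame $P''$ given by the faces of $\beta$ other than $f$. This frame contains $\gamma$, and is good.

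So the graded pieces are direct sums of shifts of complexes $Q_{e''}(P'')$. By Corollary \ref{cor_Q} their homology lies in the degrees where $b'\leq3$, that is, where $b\leq2$.
\end{proof}

\begin{proposition}\label{prop_pure}
We have $H_i(\Pat_{\leq e}(P_m))=0$ for $i<e-2$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor_Q}, Lemma \ref{lem_B} and the second sequence in \eqref{eq_two}, $A_e$ has no homology below degree $e-3$. By the first sequence, the same is true for $Q_e(P_m)$. Hence $\Pat(P_m)/\Pat_{\leq e}(P_m)$ has no homology below degree $e-1$. Finally, $\Pat(P_m)$ is acyclic: a contraction is given by adding an arc from the start of the black interval to the start of the first white interval.
\end{proof}

\subsection{The connectivity}

\begin{proof}[Proof of Theorem \ref{thm_main} (i)]
By Theorem \ref{thm_good} and Lemma \ref{lem_comp}, $C(S)/C_0(S)$ has no homology below degree $2-\chi(S)$. So
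\begin{equation}\label{eq_iso}
H_i(C_0(S))\cong H_i(C(S))\qquad\text{for }i\leq-\chi(S).
\end{equation}
By \eqref{eq_pat} and Proposition \ref{prop_pure}, these groups vanish for $i<-\chi(S)=2g+m-1$. By \eqref{eq_sd}, the reduced homology of $\SD_g(1,m)$ vanishes in degrees at most $2g+m-3$.

By the Hurewicz theorem it remains to prove simple connectivity when $2g+m\geq4$. For $m\geq3$ this is \cite[Theorem A]{BE}, so we may assume $g\geq2$ or $(g,m)=(1,2)$. Let $Y\subset\SD_g(1,m)$ be the subcomplex of systems with connected complement. It contains all vertices. If two arcs disconnect $S$, one of the two pieces is not a disc, so it contains a non-separating arc from black to white. The three arcs span a triangle whose other two edges lie in $Y$. Thus $\pi_1(Y)$ surjects onto $\pi_1(\SD_g(1,m))$.

If $g\geq2$, every pattern with at most three arcs occurs in $Y$. The space of all non-empty patterns is contractible by the contraction above, so $Y$ is simply connected.

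If $(g,m)=(1,2)$, then $Y$ has two vertices $1,2$, two edges $a_{12},a_{21}$ between them, and some loops. It contains every pattern of three arcs which meets both white circles. Placing an arc to the other white circle in front of a loop shows that this loop is null-homotopic. A triangle with vertices $1,2,1$ then shows that $a_{12}a_{21}$ is null-homotopic too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (iii)]
We interchange the colors, so that the cobordism $S$ has frame $P_n$. For a set $W$ of white circles, let $C^W\subset C(S)$ be spanned by the systems with no endpoints on $W$. The homology of $C(S)/\sum_{W\neq\varnothing}C^W$ is that of $\SD_g(n,1)$, shifted up by $n$. This quotient is the total cofiber of the cube of the $C^W$, in which $C^W$ is shifted up by $|W|$.

If $W$ consists of all $n$ circles, $C^W$ is $\Z$ in degree zero. Otherwise filter $C^W$ by components. The graded pieces are those of Lemma \ref{lem_comp}, with discs glued to the circles in $W$. By Theorem \ref{thm_good} and Proposition \ref{prop_pure}, $C^W$ has no homology below degree $-\chi(S)-|W|$. So below degree $-\chi(S)=2g+n-1$ the total cofiber has no homology, except for at most a $\Z$ in degree $n$.
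\end{proof}

\subsection{The first non-trivial class}

\begin{proof}[Proof of Theorem \ref{thm_main} (ii)]
Let $m=1$ and $N=2g+1$. By \eqref{eq_sd} and \eqref{eq_iso}, it suffices to find a cocycle and a cycle of degree $2g$ in $C_0(S)$ which pair non-trivially.

Orient the arcs from black to white, and orient $H_1(S,\partial S)\cong\Z^N$. Mapping classes preserve the latter orientation. A system $\sigma$ in $C_0(S)$ with $2g$ arcs has two faces $f_1,f_2$, and its complement is an annulus. Its arcs, together with an arc crossing the annulus from $f_1$ to $f_2$, form a basis of $H_1(S,\partial S)$. Let $\varepsilon(\sigma;f_1,f_2)=\pm1$ be its orientation, which is antisymmetric in the faces.

For a face $f$, let $\ell(f)$ be half the number of sides of arcs on it, and $\kappa(f)$ the number of gaps of $P_1$ on it. Put $\psi(f)=N\kappa(f)-2\ell(f)$ and
\[\Theta(\sigma):=\varepsilon(\sigma;f_1,f_2)\bigl(\psi(f_1)-\psi(f_2)\bigr).\]

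We check that $\Theta$ is a cocycle. A system $\sigma$ in $C_0(S)$ with $N$ arcs cuts $S$ into a polygon, with $N$ black and $N$ white corners between the sides of its arcs. The two sides of an arc $\alpha$ divide the corners into two runs. One run $J_\alpha$ starts and ends with black corners, and the other with white corners. After deleting $\alpha$ these runs close up to faces $f_\alpha$ and $f'_\alpha$, and $\alpha$ crosses the annulus from the first to the second. Hence
\[\Theta(d\sigma)=\pm\sum_\alpha\bigl(\psi(f_\alpha)-\psi(f'_\alpha)\bigr).\]
Passing from a black corner to an adjacent white corner, we leave exactly one run $J_\alpha$ and enter none. So there is an $h$ such that every black corner lies in $h$ of these runs, and every white corner in $h-1$. One gap lies in a black corner and the other in a white corner, so
\[\sum_\alpha\bigl(\kappa(f_\alpha)-\kappa(f'_\alpha)\bigr)=(2h-N)+(2h-2-N)=2(2h-1-N).\]
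Moreover, $\ell(f_\alpha)$ is the number of white corners in $J_\alpha$, and $\ell(f_\alpha)+\ell(f_\alpha')=N-1$. So
\[\sum_\alpha\bigl(\ell(f_\alpha)-\ell(f'_\alpha)\bigr)=2N(h-1)-N(N-1)=N(2h-1-N).\]
It follows that $\Theta(d\sigma)=0$.

For the cycle, start with the pattern of two arcs bounding a bigon. Its other face contains both gaps. In that face add $2g-2$ pairwise crossing arcs, with consecutive black endpoints and consecutive white endpoints. As their number is even, this does not change the number of faces, so the resulting pattern $z$ lies in $C_0(S)$. Deleting either of the first two arcs gives the same pattern with opposite signs, and the other deletions likewise cancel in pairs. So $z$ is a cycle. Its faces have $(\kappa,\ell)=(0,1)$ and $(2,2g-1)$, which gives
\[\Theta(z)=\pm\bigl(2N-2(2g-1)+2\bigr)=\pm6.\qedhere\]
\end{proof}

\end{document}
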